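\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sing}{\mathcal{S}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\title[Singular sets in higher co-dimension: a short proof]
{A short proof of the singular set estimates in higher co-dimension}
\author{Claude}
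\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Engelstein, Jeznach and Sire proved a co-dimension two Minkowski bound for the
singular set of solutions to $\divv(\dist(X,\Gamma)^{d+1-n}\nabla u)=0$ which
vanish on a $C^{1,1}$ graph $\Gamma\subset\R^n$ of dimension $d\le n-2$. We give
a short proof of their theorem. The interior estimate of Naber and Valtorta is
summed over Whitney balls. In the critical case $d=n-2$ the sum converges
because each singular point uses up a definite amount of Almgren frequency, on
average over the nearby boundary points. The argument needs no flattening of
$\Gamma$, no classification of homogeneous solutions, and no stratification at
the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of a uniformly elliptic equation with Lipschitz coefficients have the
unique continuation property \cite{GL86}, and the set where a non-trivial
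solution vanishes together with its gradient is countably $(n-2)$-rectifiable
\cite{Han94}. After the work \cite{CNV15}, Naber and Valtorta \cite{NV17} bounded
the $(n-2)$-dimensional Minkowski content of this set in terms of the frequency
of the solution. Kenig and Zhao \cite{KZ22} obtained such a bound up to the
boundary of a $C^{1,\mathrm{Dini}}$ domain. More recent boundary results
\cite{JW26,WZ26} pass to an interior problem by flattening and reflecting, a
device which is particular to hypersurfaces.

This note concerns boundaries $\Gamma\subset\R^n$ of dimension $d\le n-2$. With
$\delta(X)=\dist(X,\Gamma)$, the natural operators in this setting, introduced by
David, Feneuil and Mayboroda \cite{DFM21}, carry the singular weight
$\delta^{d+1-n}$. For a solution $u$ in $B_1\setminus\Gamma$, the singular set and
the doubling index are
\begin{align*}
\sing(u)&=\{X\in B_1\setminus\Gamma : u(X)=|\nabla u(X)|=0\},\\
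\mathscr N_u(0,r)&=\frac{\int_{B_{8r}}u^2\,\delta^{d+1-n}\,dX}
{\int_{B_r}u^2\,\delta^{d+1-n}\,dX}.
\end{align*}
Our purpose is to give a simpler proof of the following theorem of Engelstein,
Jeznach and Sire.

\begin{thm}[Main result]\label{thm:main}
Let $d\le n-2$, and suppose that
\begin{enumerate}[(i)]
\item $\Gamma\ni 0$ is the graph of a function $\phi:\R^d\to\R^{n-d}$ with
$\Lip(\nabla\phi)\le C_2$;
\item $a:B_1\to[K^{-1},K]$ is $K$-Lipschitz;
\item $u\in C(B_1)$ is not identically zero, and
\[
\divv(a\,\delta^{d+1-n}\nabla u)=0\ \text{ in }B_1\setminus\Gamma,
\qquad u=0\ \text{ on }\Gamma\cap B_1 .
\]
\end{enumerate}
Put $S=\sing(u)\cup\Gamma$. There are constants $r_0=r_0(n,d,C_2)\in(0,10^{-3})$
and $C=C(n,d,C_2,K,\mathscr N_u(0,100r_0))$ such that
\[
\Leb^n(B_s(S)\cap B_{r_0})\le Cs^2\quad\text{for all }s>0,
\qquad \HD^{n-2}(S\cap B_{r_0})\le C .
\]
Moreover, $S\cap B_{r_0}$ is covered, up to an $\HD^{n-2}$-null set, by countably
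many $(n-2)$-dimensional Lipschitz graphs.
\end{thm}

The case $a\equiv1$ is \cite[Theorem 1.1]{EJS26}. Since $S$ contains all of
$\Gamma$, it does not matter which boundary points one regards as singular. The
factor $a$ costs nothing in the proof, and it lets us recover the version of the
theorem for regularized distances as well (Corollary \ref{cor:reg}).

\subsection{Technical comparison with earlier work}
The proof in \cite{EJS26}, which is the only earlier one we know, begins by
flattening $\Gamma$ with the change of variables of \cite{DFM19}. It classifies
the homogeneous solutions of the flat equation and bounds their singular sets by
real algebraic geometry. It then approximates a solution with pinched frequency
by a single homogeneous solution, using an expansion which rests on the $L^2$
Dirichlet problem. Finally it runs a covering argument with cones, by induction
on the frequency. None of these steps appears below.

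We do keep three features of \cite{EJS26}: a frequency function centered on
$\Gamma$, a compactness argument which transfers doubling to interior balls, and
the use of \cite{NV17} in Whitney balls. It is remarked in
\cite[Section 6]{EJS26} that summing over all Whitney balls gives the Hausdorff
measure bound when $d<n-2$. For $d=n-2$ that sum diverges. Our main point is
that it converges once it is restricted to the balls which meet $\sing(u)$.

The other ingredients also have precedents. De Lellis, De Philippis, Hirsch and
Massaccesi \cite[Section 4.2]{DDHM} derive a boundary frequency formula for $C^3$
domains from inner variations and a modified distance whose gradient is tangent
to the boundary. We follow this plan, and obtain the modified distance for
$C^{1,1}$ graphs from Whitney's extension theorem; Bourni \cite{Bou} uses a
related Whitney-type regularization for varifolds. The frequency with solid
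integrals is of the kind used by Kukavica \cite{Kuk00}. The cone-splitting
observation behind Proposition \ref{prop:drop} comes from \cite{CNV15,NV17}.
Integrating the defect in a monotonicity formula over centers and scales is
familiar from \cite{NV17b,DMSV18}. Here the centers range over the given smooth
set $\Gamma$, so Fubini's theorem does the work and no Reifenberg theorem is
needed.

\subsection{Outline of the argument}
In Section \ref{sec:dist} we construct, for $p\in\Gamma$, a substitute for
$|X-p|$ whose gradient is tangent to $\Gamma$. In Section \ref{sec:freq} we show
that the associated frequency $N_p(r)$ is almost monotone. Its derivative
controls a quantity $\Theta_p(r)$, which measures how far $u$ is from being
homogeneous about $p$ at scale $r$. Thus $\int\Theta_p(r)\,dr/r$ is bounded.

Now let $d=n-2$, and let $Z$ be a singular point at a small distance $\ell$ from
$\Gamma$. If $u$ were homogeneous about every nearby $p\in\Gamma$, the leading
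Taylor polynomial of $u$ at $Z$ would be invariant in all of the directions
$Z-p$. These span a hyperplane, and a harmonic polynomial in one variable cannot
vanish to second order unless it is zero. So the average of $\Theta$ near $Z$ at
scale $\ell$ is bounded below (Section \ref{sec:blowup}). Integrating in $p$ and
$r$ gives the convergence of the Whitney sum (Section \ref{sec:pack}). Appendix
\ref{app:energy} proves the energy identities, and Appendix \ref{app:reg} is
needed only for Corollary \ref{cor:reg}.

\subsection*{Notation and weak solutions}
We write $B_r=B_r(0)$, $B_s(A)$ for the $s$-neighborhood of a set $A$, and $DW$
for the Jacobian matrix of a map $W$. We set
\[
w=a\,\delta^{d+1-n},\qquad dm=w\,dX .
\]
The equation is understood in the weakest usual sense:
$u\in W^{1,2}_{\loc}(B_1\setminus\Gamma)$, and $\int\nabla u\cdot\nabla f\,dm=0$ for
$f\in C_c^\infty(B_1\setminus\Gamma)$. Constants $c$, $C$, and those implicit in
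$O(\cdot)$ and $\simeq$, depend on $n,d,C_2,K$. From Corollary \ref{cor:bounds} on,
they may also depend on an upper bound for $\mathscr N_u(0,100r_0)$.

Two classical facts about $\divv(b\nabla v)=0$, with $b$ positive and locally
Lipschitz, are used freely. Solutions satisfy interior $C^{1,\alpha}$ estimates
\cite[Theorem 8.32]{GT}. A solution in a connected open set which vanishes on a
ball vanishes identically \cite{GL86}. Note that a ball stays connected when a
Lipschitz graph of dimension at most $n-2$ is removed. We also quote Whitney's
extension theorem and the interior Theorem \ref{thm:NV}. No result of
\cite{EJS26} is used.

\section{A distance function adapted to the boundary}\label{sec:dist}

Let $T_q$ be the orthogonal projection onto the tangent space of $\Gamma$ at $q$.
The bound on $\Lip(\nabla\phi)$ gives, for $q,q'\in\Gamma$,
\begin{equation}\label{eq:jet}
|T_q-T_{q'}|\le C|q-q'|,\qquad |q'-q-T_q(q'-q)|\le C|q-q'|^2 .
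\end{equation}
By \emph{tangent coordinates at $q$} we mean Euclidean coordinates
$(x,y)\in\R^d\times\R^{n-d}$ with origin $q$ in which the tangent space is
$\{y=0\}$. By \eqref{eq:jet} and the inverse function theorem, there is
$R=R(n,d,C_2)\in(0,1/10)$ such that, in these coordinates, the part of $\Gamma$
in $\{|x|<R,\ |y|<R\}$ is the graph of a function $\psi$ on $\{|x|<R\}$ with
\begin{equation}\label{eq:graph}
\psi(0)=0,\qquad |\nabla\psi(x)|\le C|x|\le1 .
\end{equation}
In $B_{R/2}(q)$ we then have $\delta\le|y-\psi(x)|\le2\delta$. In particular $w$ is
locally integrable, and
\begin{equation}\label{eq:tube}
\Leb^n(\{\delta<t\}\cap B_{R/2})\le Ct^{n-d}\qquad\text{for all }t>0 .
\end{equation}

Whitney's theorem \cite[Chapter VI, Theorem 4]{Ste70} says the following. Let $f$
and $A$ be a vector and a matrix valued function on a closed set
$F\subset\R^n$, both bounded by $M$, with $|A(q)-A(q')|\le M|q-q'|$ and
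$|f(q')-f(q)-A(q)(q'-q)|\le M|q-q'|^2$. Then $f$ has an extension to $\R^n$ with
$C^{1,1}$ norm at most $C(n)M$ and Jacobian $A$ on $F$. By \eqref{eq:jet} we may
therefore fix $\pi:\R^n\to\R^n$ with
\[
\|\pi\|_{C^{1,1}}\le C,\qquad \pi(q)=q,\quad D\pi(q)=T_q
\quad\text{for }q\in\Gamma\cap\overline{B_1}.
\]
For $p\in\Gamma\cap B_R$, define $\rho=\rho_p\ge0$, $\mu=\mu_p$ and $\xi=\xi_p$ by
\[
\rho(X)^2=|\pi(X)-p|^2+|X-\pi(X)|^2,\qquad
\mu=|\nabla\rho|^2,\qquad \xi=\frac{\rho\nabla\rho}{\mu},
\]
and put $E_r=E_r(p)=\{\rho<r\}$. When $\Gamma$ is a plane and $\pi$ is the
orthogonal projection onto it, these are $|X-p|$, $1$, $X-p$ and $B_r(p)$.

\begin{lemma}\label{lem:dist}
If $R=R(n,d,C_2)$ is small enough, the following hold in $B_R(p)$.
\begin{enumerate}[(i)]
\item $B_{r/2}(p)\subset E_r\subset B_{2r}(p)$ for $0<r<R/2$.
\item $1/2\le\mu\le2$, and $\mu$ is $C$-Lipschitz.
\item $\xi$ is Lipschitz and tangent to $\Gamma$, $\xi(p)=0$, and
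$D\xi=\Id+O(\rho)$ a.e.
\item $\divv(w\xi)=(d+1+O(\rho))\,w$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i)--(iii) in $B_{2R}(p)$. The vector field
\[
V=\rho\nabla\rho=D\pi^T(\pi-p)+(\Id-D\pi)^T(X-\pi)
\]
is Lipschitz there. At $q\in\Gamma$ it equals $T_q(q-p)$, which is tangent to
$\Gamma$. Since $\pi-p$, $X-\pi$ and $D\pi-T_p$ are all $O(|X-p|)$,
\[
DV=T_p^TT_p+(\Id-T_p)^T(\Id-T_p)+O(|X-p|)=\Id+O(|X-p|).
\]
Integrating twice gives $V=X-p+O(|X-p|^2)$ and
$\rho^2=|X-p|^2(1+O(|X-p|))$. Also $|X-p|\le\sqrt2\,\rho$ on all of $\R^n$, so (i)
follows. Next, $\mu=|V|^2/\rho^2=1+O(\rho)$, and hence
\[
\nabla\mu=2\rho^{-2}(DV^T-\mu\,\Id)V=O(1).
\]
This is (ii), and (iii) follows from $\xi=V/\mu$.

Let $X\in B_R(p)\setminus\Gamma$ be a point where $\delta$ is differentiable, and
let $q$ be a nearest point of $\Gamma$. Then $\nabla\delta(X)=(X-q)/\delta(X)$ is
normal to $\Gamma$ at $q$, hence orthogonal to $\xi(q)$. As $|q-p|\le2|X-p|$, (iii)
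gives $\xi(X)-\xi(q)=X-q+O(\rho\delta)$. Therefore
$\xi\cdot\nabla\delta=(1+O(\rho))\delta$. Together with $\divv\xi=n+O(\rho)$ and
$\xi\cdot\nabla a=O(\rho)$, this proves (iv).
\end{proof}

\section{Almgren monotonicity at boundary points}\label{sec:freq}

For $p\in\Gamma\cap B_R$ and $0<r<R/2$, set
\begin{gather*}
H_p(r)=\int_{E_r}u^2\mu\,dm,\qquad
I_p(r)=\frac12\int_{E_r}(r^2-\rho^2)|\nabla u|^2\,dm,\\
N_p(r)=\frac{I_p(r)}{H_p(r)},\qquad
\Theta_p(r)=\frac1{H_p(r)}\int_{E_r}\big(\xi\cdot\nabla u-N_p(r)u\big)^2\mu\,dm .
\end{gather*}
These are finite by Lemma \ref{lem:outer}, and $H_p(r)>0$ by unique continuation.
They are Borel functions of $(p,r)$.

\begin{prop}[Almost monotonicity]\label{prop:mono}
The functions $H_p$ and $N_p$ are locally absolutely continuous, and for a.e.\ $r$,
\[
\frac{rH_p'}{H_p}=d+1+2N_p+O(r),\qquad rN_p'=2\Theta_p+O(r)N_p .
\]
\end{prop}

\begin{proof}
We drop the index $p$. Let $h=\frac12(r^2-\rho^2)_+$, so that $\nabla h=-\mu\xi$ in
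$E_r$. Testing the equation with $hu$ (Lemma \ref{lem:outer}) gives
\begin{equation}\label{eq:I}
I=\int_{E_r}u\,(\xi\cdot\nabla u)\,\mu\,dm .
\end{equation}
With $J=\int_{E_r}(\xi\cdot\nabla u)^2\mu\,dm$, it follows that $\Theta=J/H-N^2$.

By the coarea formula $H$ is locally absolutely continuous. Since
$\xi\cdot\nabla\rho=\rho$, the flux of $u^2\mu w\xi$ through $\partial E_r$ equals
$rH'(r)$ for a.e.\ $r$. The divergence theorem, Lemma \ref{lem:dist} and
\eqref{eq:I} give
\begin{equation}\label{eq:H}
rH'=(d+1+O(r))H+2I .
\end{equation}
To justify this step near $\Gamma$, replace $u^2$ by $(|u|-\eps)_+^2$, which makes
the vector field Lipschitz, and let $\eps\to0$.

The field $W=h\xi$ is Lipschitz and tangent to $\Gamma$, so Lemma \ref{lem:inner}
applies:
\[
\int|\nabla u|^2\divv(wW)\,dX=2\int\nabla u\cdot DW\,\nabla u\,dm .
\]
In $E_r$ we have $\mu|\xi|^2=\rho^2=r^2-2h$, and so by Lemma \ref{lem:dist},
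\begin{align*}
\divv(wW)&=\big((d+3+O(r))h-r^2\big)w,\\
\nabla u\cdot DW\,\nabla u&=(1+O(r))h|\nabla u|^2-\mu(\xi\cdot\nabla u)^2 .
\end{align*}
Since $I'=r\int_{E_r}|\nabla u|^2dm$, we obtain
\begin{equation}\label{eq:Iprime}
rI'=(d+1+O(r))I+2J .
\end{equation}
Finally, \eqref{eq:H} and \eqref{eq:Iprime} give $rN'=2J/H-2N^2+O(r)N$.
\end{proof}

From now on, $r_0=R/1000$ and $r_1=220r_0$.

\begin{cor}[Uniform bounds]\label{cor:bounds}
For $p\in\Gamma\cap B_{10r_0}$ and $0<r\le r_1$,
\[
N_p(r)\le C,\qquad H_p(r)\le CH_p(r/2),\qquad
\int_0^{r_1}\Theta_p(t)\,\frac{dt}t\le C .
\]
\end{cor}

\begin{proof}
We have $B_{100r_0}\subset E_{r_1}(p)\subset B_{450r_0}$. By Caccioppoli's inequality
(Lemma \ref{lem:outer}),
\[
I_p(r_1)\le C\int_{B_{800r_0}}u^2\,dm\le C\mathscr N_u(0,100r_0)\,H_p(r_1),
\]
so $N_p(r_1)\le C$. By Proposition \ref{prop:mono}, $(e^{Cr}N_p)'\ge\Theta_p/r$ for a
suitable $C$. Integrating from $r$ to $r_1$ gives the first and third bounds. The
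second follows by integrating $H_p'/H_p\le C/r$.
\end{proof}

\section{Blow-ups, Whitney estimates, and frequency drop}\label{sec:blowup}

\subsection{Compactness}
Let $Z\in B_{2r_0}\setminus\Gamma$. Put $\ell=\delta(Z)<2r_0$, and let
$q\in\Gamma\cap B_{4r_0}$ be a nearest point to $Z$. Choose tangent coordinates at
$q$ in which $Z=\ell e$, where $e=(0,\dots,0,1)$. Dilate by $1/\ell$, and multiply
$u$ by a constant so that
\begin{equation}\label{eq:norm}
\int_{B_{20}}u^2\,dm=1 .
\end{equation}
We call the result the \emph{blow-up at $Z$}, and we keep the same letters for the
rescaled objects. Thus $\delta$ is the distance to the rescaled $\Gamma$,
$w=a\delta^{d+1-n}$, and $\rho$ and $\xi$ are divided by $\ell$. The quantities $N$
and $\Theta$ are invariant. In the blow-up, $\delta(e)=1$ and $\Lip(a)\le K\ell$. In
$B_{40}$ the boundary is the graph of a function $\psi$ with $\psi(0)=0$ and
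$|\nabla\psi|\le\min\{1,C\ell\}$.

In what follows, a \emph{sequence of blow-ups} may come from different
$\Gamma,a,u,Z$, provided that $n,d,C_2,K$ and the bound on
$\mathscr N_u(0,100r_0)$ are fixed.

\begin{lemma}[Compactness of blow-ups]\label{lem:compact}
Every sequence of blow-ups $u_j$ has a subsequence with the following properties.
The graphs $\Gamma_j$ converge to a Lipschitz graph $\Gamma_\infty$. In
$B_{20}\setminus\Gamma_\infty$, we have $w_j\to w_\infty$ locally uniformly and
$u_j\to v$ in $C^1_{\loc}$. The limit solves $\divv(w_\infty\nabla v)=0$ there, and
does not vanish identically on any ball. If $\ell_j\to0$, then
$\Gamma_\infty=\{y=0\}$ and $w_\infty=c|y|^{d+1-n}$.
\end{lemma}

\begin{proof}
The functions $\psi_j$, $\delta_j$ and $a_j$ are uniformly Lipschitz. So all of the
convergence statements follow from the Arzel\`a--Ascoli theorem, \eqref{eq:norm}
and interior estimates. By unique continuation, it remains to show that
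$v\not\equiv0$.

Four applications of the doubling bound in Corollary \ref{cor:bounds}, from
$E_{40}(0)$ to $E_{5/2}(0)$, give $\int_{B_5}u_j^2\,dm_j\ge c$. We claim that little of
this mass lies near $\Gamma_j$. Write points as $(x,\psi_j(x)+t\omega)$ with $t>0$
and $|\omega|=1$. Then $\delta_j\le t\le2\delta_j$ and
$dm_j\simeq dx\,dt\,d\omega$. As $u_j$ vanishes at $t=0$,
\[
\int_0^{2\eps}u_j^2\,dt\le4\eps^2\int_0^{2\eps}|\nabla u_j|^2\,dt .
\]
For $\eps<1/2$, integrate this over the segments which meet $B_5$. By
Caccioppoli's inequality and \eqref{eq:norm},
\[
\int_{B_5\cap\{\delta_j<\eps\}}u_j^2\,dm_j
\le C\eps^2\int_{B_6}|\nabla u_j|^2\,dm_j\le C\eps^2 .
\]
Fix $\eps$ with $C\eps^2\le c/2$. For large $j$, the remaining mass, which is at
least $c/2$, lies in a fixed compact subset of $B_{20}\setminus\Gamma_\infty$. Hence
$v\not\equiv0$.
\end{proof}

\subsection{Estimates in Whitney balls}
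We use the interior theory in the following form. The rectifiability is due to
Han \cite{Han94}, and the volume bound is contained in \cite[Theorem 1.1]{NV17}.

\begin{thm}[Interior estimate]\label{thm:NV}
For each $\lambda\ge1$ there is $\sigma=\sigma(n,\lambda)\in(0,1/4]$ with the following
property. Let $b:B_1\to[\lambda^{-1},\lambda]$ be $\lambda$-Lipschitz, and let
$v\not\equiv0$ solve $\divv(b\nabla v)=0$ in $B_1$. Then
$\Sigma=\{v=|\nabla v|=0\}$ is countably $(n-2)$-rectifiable. If in addition
$v(0)=0$ and $\int_{B_{2\sigma}}|\nabla v|^2\le M\int_{\partial B_{2\sigma}}v^2$, then
\[
\Leb^n(B_s(\Sigma)\cap B_\sigma)\le C(n,\lambda,M)\,s^2\qquad\text{for all }s>0 .
\]
\end{thm}

\begin{cor}\label{cor:whitney}
There is $\tau=\tau(n,d,K)\in(0,1/32]$ such that, for $Z\in\sing(u)\cap B_{2r_0}$ and
$\ell=\delta(Z)$,
\[
\Leb^n\big(B_s(\sing(u))\cap B_{4\tau\ell}(Z)\big)\le Cs^2\ell^{n-2}
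\qquad\text{for }0<s\le\tau\ell .
\]
\end{cor}

\begin{proof}
In the blow-up at $Z$, the function $Y\mapsto u(e+Y/2)$ vanishes at $0$ and solves
an equation as in Theorem \ref{thm:NV}, with $\lambda=\lambda(n,d,K)$. Take
$\tau=\sigma/8$. By scaling, it suffices to show that
\[
\int_{B_\sigma(e)}|\nabla u|^2\le C\int_{\partial B_\sigma(e)}u^2 .
\]
If no such $C$ existed, Lemma \ref{lem:compact} would produce a limit $v$ which
vanishes on $\partial B_\sigma(e)$. By the maximum principle $v$ would vanish in
$B_\sigma(e)$, which that lemma excludes.
\end{proof}

\subsection{A singular point forces a frequency drop}
For $Z$, $\ell$ and $q$ as above, let
\[
Q(Z)=\big(\Gamma\cap B_\ell(q)\big)\times[5\ell,9\ell]
\ \subset\ \big(\Gamma\cap B_{10r_0}\big)\times(0,r_1).
\]
The next statement is the heart of the proof.

\begin{prop}\label{prop:drop}
Suppose that $d=n-2$. There is $\kappa>0$, depending only on $n$, $C_2$, $K$ and the
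bound on $\mathscr N_u(0,100r_0)$, such that every $Z\in\sing(u)\cap B_{2r_0}$ with
$\ell=\delta(Z)\le\kappa$ satisfies
\[
\iint_{Q(Z)}\Theta_p(r)\,d\HD^d(p)\,\frac{dr}r\ \ge\ \kappa\,\ell^{d}.
\]
\end{prop}

\begin{proof}
Otherwise there is a sequence of blow-ups $u_j$ with $\ell_j\to0$ and
$u_j(e)=|\nabla u_j(e)|=0$ such that, with $p_j(x)=(x,\psi_j(x))$,
\[
\int_{|x|<1/2}\int_5^9\Theta_{p_j(x)}(r)\,dr\,dx\longrightarrow0 .
\]
Here $\Theta$ is computed for $u_j$. Pass to a subsequence along which the inner
integral tends to zero for a.e.\ $x$, and $u_j\to v$ as in Lemma \ref{lem:compact}.
In $B=B_{1/2}(e)$, the limit $v$ is a non-trivial solution of
$\divv(|y|^{-1}\nabla v)=0$. So $v$ is real analytic in $B$, and
$v(e)=|\nabla v(e)|=0$. Its leading Taylor polynomial $P$ at $e$ is therefore
homogeneous of some degree $k\ge2$. The terms of degree $k-2$ in the equation show
that $P$ is harmonic.

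Fix a point $x$ for which the inner integral tends to zero. Write $p_j=p_j(x)$, and
choose $t_j\in[5,9]$ with $\Theta_{p_j}(t_j)\to0$. Since
$B\subset E_{t_j}(p_j)\subset B_{20}$, the normalization \eqref{eq:norm} gives
\[
\int_B\big(\xi_{p_j}\cdot\nabla u_j-N_{p_j}(t_j)\,u_j\big)^2\,dX
\le C\,\Theta_{p_j}(t_j)\longrightarrow0 .
\]
By Lemma \ref{lem:dist}(iii), $\xi_{p_j}(X)=X-p_j+O(\ell_j)$ on $B$, and
$p_j\to(x,0)$. By Corollary \ref{cor:bounds}, the numbers $N_{p_j}(t_j)$ have a finite
limit point $\nu(x)$. Hence
\[
\big(X-(x,0)\big)\cdot\nabla v(X)=\nu(x)\,v(X)\qquad\text{in }B .
\]
Expand both sides at $e$. The terms of degree $k-1$ give
\[
\big(e-(x,0)\big)\cdot\nabla P\equiv0 .
\]
This holds for a.e.\ $x$ with $|x|<1/2$, and the vectors $e-(x,0)$ span a subspace
of dimension $d+1=n-1$. So $P$ is a non-zero multiple of the $k$-th power of a
linear form. As $k\ge2$, it is not harmonic, a contradiction.
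\end{proof}

\section{The packing argument}\label{sec:pack}

Let $\tau$ be as in Corollary \ref{cor:whitney}. Choose a maximal family of points
$Z_i\in\sing(u)\cap B_{2r_0}$ such that the balls $B_{\tau\ell_i}(Z_i)$, with
$\ell_i=\delta(Z_i)$, are pairwise disjoint. This family is at most countable. By
maximality, each $Z\in\sing(u)\cap B_{2r_0}$ satisfies, for some $i$,
\[
|Z-Z_i|<\tau(\delta(Z)+\ell_i)\le\tau(2\ell_i+|Z-Z_i|).
\]
Therefore
\begin{equation}\label{eq:cover}
\sing(u)\cap B_{2r_0}\subset\bigcup_iB_{3\tau\ell_i}(Z_i).
\end{equation}

\begin{lemma}[Packing]\label{lem:pack}
We have $\sum_i\ell_i^{n-2}\le C$.
\end{lemma}

\begin{proof}
The balls $B_{\tau\ell_i}(Z_i)$ with $t\le\ell_i<2t$ are disjoint subsets of
$\{\delta<3t\}\cap B_{R/2}$. By \eqref{eq:tube} there are at most $Ct^{-d}$ of them,
and they contribute at most $Ct^{n-2-d}$ to the sum. If $d<n-2$, we sum over dyadic
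$t\le1$ and are done.

If $d=n-2$, the same count takes care of the indices with $\ell_i>\kappa$. For the
others, note that the sets $Q(Z_i)$ have bounded overlap. Indeed, if
$(p,r)\in Q(Z_i)$, then $B_{\tau\ell_i}(Z_i)$ has radius at least $\tau r/9$ and lies in
$B_r(p)$, and these balls are disjoint. By Proposition \ref{prop:drop} and
Corollary \ref{cor:bounds},
\[
\kappa\sum_{\ell_i\le\kappa}\ell_i^{n-2}
\le C\int_{\Gamma\cap B_{10r_0}}\int_0^{r_1}\Theta_p(r)\,\frac{dr}r\,d\HD^d(p)\le C .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $s<r_0$. Let $X\in B_s(S)\cap B_{r_0}$ satisfy
$\delta(X)\ge3s/\tau$. Then there is $Z\in\sing(u)\cap B_{2r_0}$ with $|X-Z|<s$, and
$\delta(Z)\ge2s/\tau$. By \eqref{eq:cover}, $Z\in B_{3\tau\ell_i}(Z_i)$ for some $i$.
Since $\delta(Z)\le2\ell_i$, we get $s\le\tau\ell_i$ and $X\in B_{4\tau\ell_i}(Z_i)$. The
points with $\delta(X)<3s/\tau$ are controlled by \eqref{eq:tube}. Thus Corollary
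\ref{cor:whitney} and Lemma \ref{lem:pack} give
\[
\Leb^n(B_s(S)\cap B_{r_0})\le Cs^{n-d}+Cs^2\sum_i\ell_i^{n-2}\le Cs^2 .
\]

For $r<r_0$ and $s$ small, this bound shows that a maximal $s$-separated subset of
$S\cap B_r$ has at most $Cs^{2-n}$ points. Hence $\HD^{n-2}(S\cap B_r)\le C$, and we
let $r\uparrow r_0$.

Finally, by \eqref{eq:cover}, $\sing(u)\cap B_{r_0}$ is covered by countably many
balls in which Theorem \ref{thm:NV} gives rectifiability. The remaining part of $S$
lies in $\Gamma$, which is a $C^{1,1}$ graph of dimension $d\le n-2$.
\end{proof}

When $\Gamma$ is $d$-Ahlfors regular, the regularized distances of \cite{DFM19} are
\[
D_\beta(X)=\Big(\int_\Gamma|X-Y|^{-d-\beta}\,d\HD^d(Y)\Big)^{-1/\beta}.
\]
We recover the result of \cite[Section 6]{EJS26} for the corresponding operators.

\begin{cor}\label{cor:reg}
Suppose in addition that $\Gamma$ is $d$-Ahlfors regular, and let $\beta>1$. Then
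Theorem \ref{thm:main} also holds for the equation
$\divv(aD_\beta^{d+1-n}\nabla u)=0$, with $C$ depending also on $\beta$ and on the
Ahlfors regularity constant.
\end{cor}

\begin{proof}
By Lemma \ref{lem:reg}, the function $a(D_\beta/\delta)^{d+1-n}$ satisfies hypothesis
(ii) of Theorem \ref{thm:main} with a larger $K$.
\end{proof}

\begin{rmk}[The role of $d=n-2$]
Proposition \ref{prop:drop} fails in the dimensions where it is not needed. Let
$\Gamma=\{y=0\}$ with $n-d\ge3$, and let $\gamma>1$ solve $\gamma(\gamma-1)=2(n-d)$. The
solution $|y|^{\gamma-2}y_1y_2$ is homogeneous about every point of $\Gamma$, yet it is
singular on $\{y_1=y_2=0\}\setminus\Gamma$.
\end{rmk}

\appendix

\section{Energy identities}\label{app:energy}

Here $u$ is as in Theorem \ref{thm:main}. Call $f$ \emph{admissible} if
$f\in C_c(B_1)\cap W^{1,2}_{\loc}(B_1\setminus\Gamma)$, $f=0$ on $\Gamma$, and
$\int|\nabla f|^2\,dm<\infty$.

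\begin{lemma}[Outer variations]\label{lem:outer}
For $\eta\in C_c^\infty(B_1)$ and admissible $f$,
\[
\int\eta^2|\nabla u|^2\,dm\le4\int u^2|\nabla\eta|^2\,dm<\infty,
\qquad \int\nabla u\cdot\nabla f\,dm=0 .
\]
\end{lemma}

\begin{proof}
Write $g_\eps=\sgn(g)(|g|-\eps)_+$. The functions $\eta^2u_\eps$ and $f_\eps$ have compact
support in $B_1\setminus\Gamma$, so they are valid test functions. The first gives
$\int\eta^2|\nabla u_\eps|^2dm\le4\int u_\eps^2|\nabla\eta|^2dm$ by the Cauchy--Schwarz
inequality. The second gives $\int_{\{|f|>\eps\}}\nabla u\cdot\nabla f\,dm=0$. Let
$\eps\to0$, using monotone convergence in the first case and dominated convergence
in the second.
\end{proof}

\begin{lemma}[Inner variations]\label{lem:inner}
Let $W$ be a Lipschitz vector field with compact support $F\subset B_1$ which is
tangent to $\Gamma$. Then
\[
\int|\nabla u|^2\divv(wW)\,dX=2\int\nabla u\cdot DW\,\nabla u\,dm .
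\]
\end{lemma}

\begin{proof}
Constants in this proof depend on $W$. Let $\Psi_s$ be the flow of $W$. It fixes
every point outside $F$. It preserves $\Gamma$, because $W$ has integral curves
inside $\Gamma$ and integral curves are unique. By Gronwall's inequality,
$\Psi_{\pm s}$ are $e^{C|s|}$-Lipschitz. Hence $\delta\circ\Psi_s=(1+O(s))\delta$, and
$u\circ\Psi_{-s}-u$ is admissible. By Lemma \ref{lem:outer}, the energy
\[
\mathcal E(s)=\int_F|\nabla(u\circ\Psi_{-s})|^2\,dm
=\int_F|(D\Psi_s)^{-T}\nabla u|^2\,(w\circ\Psi_s)\det D\Psi_s\,dX
\]
has a minimum at $s=0$.

Write $\Psi_s(X)=X+sW_s(X)$ and $w\circ\Psi_s=(1+sg_s)w$. The maps
$W_s=s^{-1}\int_0^sW\circ\Psi_t\,dt$ are uniformly Lipschitz and converge uniformly to
$W$, so $DW_s\to DW$ weakly-$*$ in $L^\infty$. The functions $g_s$ are uniformly
bounded and converge a.e.\ to $W\cdot\nabla w/w$. Expanding the integrand,
\[
\frac{\mathcal E(s)-\mathcal E(0)}s
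=\int_F\Big(|\nabla u|^2(g_s+\divv W_s)-2\nabla u\cdot DW_s\nabla u\Big)\,dm+O(s).
\]
Since $|\nabla u|^2w\in L^1(F)$, we may let $s\to0$. Thus $\mathcal E'(0)$ exists, and
$\mathcal E'(0)=0$ is the stated identity.
\end{proof}

\section{The regularized distance}\label{app:reg}

\begin{lemma}\label{lem:reg}
Under the assumptions of Corollary \ref{cor:reg}, $D_\beta/\delta\simeq1$, and
$D_\beta/\delta$ extends to a $C$-Lipschitz function on $\R^n$. The constants depend on
$n,d,C_2,\beta$ and the Ahlfors regularity constant.
\end{lemma}

\begin{proof}
Let $G=D_\beta^{-\beta}$ and $g=\delta^\beta G$. Summing over dyadic annuli gives
$g\simeq1$ and $|\nabla g|\le C/\delta$. Almost every segment misses $\Gamma$, so it is
enough to bound $\nabla g(X)$ when $\delta$ is differentiable at $X$ and
$\delta=\delta(X)<R/2$.

Use tangent coordinates at a nearest point to $X$, and let $G_0$ be the analogue of
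$G$ for the plane $\{y=0\}$. Then $|y|^\beta G_0$ is constant, and the distance to
$\Gamma$ agrees with $|y|$ to first order at $X$. Hence, at $X$,
\[
|\nabla g|\le\beta\delta^{\beta-1}|G-G_0|+\delta^\beta|\nabla(G-G_0)| .
\]
The parts of $\Gamma$ and of the plane outside $\{|x|<R,\ |y|<R\}$ contribute $O(1)$
to $G$, $G_0$ and their gradients. For $|x|<R$, \eqref{eq:graph} shows that
$|\psi(x)|\le C|x|^2$ and that the area element is $1+O(|x|^2)$. Also, the segment from
$(x,0)$ to $(x,\psi(x))$ stays at distance at least $(\delta+|x|)/3$ from $X$. By the
mean value theorem, for $k=0,1$,
\[
|\nabla^k(G-G_0)(X)|\le C+C\int_{\R^d}\frac{|x|^2\,dx}{(\delta+|x|)^{d+\beta+1+k}}
\le C\delta^{1-\beta-k},
\]
where we used $\beta>1$. Thus $|\nabla g|\le C$, and $D_\beta/\delta=g^{-1/\beta}$.
\end{proof}

\end{document}
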